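\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title{Maximizing the number of $q$-colorings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Write $P_G(q)$ for the number of proper $q$-colorings of a graph $G$. In the 1980s, Linial and Wilf asked which graphs with $n$ vertices and $m$ edges make this number largest. Loh, Pikhurko and Sudakov answered the question for every $q\ge3$ and all large $m$ up to roughly $n^2/(q\log q)$, and for $q=3$ and all large $m\le n^2/4$. Their proof uses the Regularity Lemma, a partly computer-assisted solution of an optimization problem, and a long stability argument.

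We give a short, self-contained proof of both results, which uses neither regularity nor a computer. Its main new step is a single inequality for unit vectors, which solves the sparse optimization problem for all $q$ at once.
\end{abstract}

\section{Introduction}

A \emph{$q$-coloring} of a graph $G$ gives each vertex one of $q$ colors so that the two ends of every edge differ. The number $P_G(q)$ of such colorings is the \emph{chromatic polynomial}, which goes back to Birkhoff's work on map coloring \cite{Birkhoff}. Linial \cite{Linial} and Wilf \cite{BW,Wilf}, both motivated by the running time of algorithms, asked for its maximum over all graphs with $n$ vertices and $m$ edges. We call a graph that attains this maximum \emph{extremal}.

Lazebnik \cite{Lazebnik} settled the case $q=2$, and conjectured a description of the extremal graphs for $q=3$ and $m\le n^2/4$. Loh, Pikhurko and Sudakov \cite{LPS} proved his conjecture for large $m$, and also solved the problem for every $q$ at low edge densities. The purpose of this paper is to give a simpler proof of these two theorems. Their statements use the following terminology from \cite{LPS}.

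\begin{definition}
For $a\le b$, a \textbf{semi-complete subgraph} of $K_{a,b}$ is obtained by deleting fewer than $a$ edges, all incident to one vertex. It is \textbf{correctly oriented} if this vertex can be taken in the side of size $b$.
\end{definition}

Logarithms are natural. For a fixed integer $q\ge3$, put
\[
L=\log q,\qquad \lambda=\log\frac{q}{q-1},\qquad c=2\sqrt{L\lambda},\qquad
\kappa_q=\Big(\sqrt{\lambda/L}+\sqrt{L/\lambda}\Big)^{-2}.
\]

\begin{theorem}[\cite{LPS}]\label{thm:sparse}
Fix $q\ge3$ and $\kappa<\kappa_q$, and let $m\le\kappa n^2$ be sufficiently large. Then each extremal graph consists of isolated vertices and a semi-complete subgraph of $K_{a,b}$, which is correctly oriented when $q\ge4$. Here $a=(1+o(1))\sqrt{m\lambda/L}$ and $b=(1+o(1))\sqrt{mL/\lambda}$, and the graph has $q^ne^{(-c+o(1))\sqrt m}$ colorings.
\end{theorem}

For three colors the range is larger, and a second type of graph appears.

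\begin{theorem}[\cite{LPS}]\label{thm:three}
Let $q=3$, and let $m\le n^2/4$ be sufficiently large. Then each extremal graph is either a semi-complete subgraph of $K_{a,b}$, possibly with isolated vertices added, or $K_{a,b}$ with one pendant edge added. Moreover:
\begin{itemize}
\item For $m\le\kappa_3n^2$, the estimates for $a$, $b$ and the number of colorings are those of Theorem \ref{thm:sparse}.
\item For $m\ge\kappa_3n^2$, we have $a=(1+o(1))\frac{n-\sqrt{n^2-4m}}2$ and $b=(1+o(1))\frac{n+\sqrt{n^2-4m}}2$, and there are $2^{b+o(n)}$ colorings.
\end{itemize}
\end{theorem}

We keep the three-stage plan of \cite{LPS}, and simplify each stage. First, we reduce to a quadratic program using an elementary container lemma instead of the Regularity Lemma. The containers control the neighborhood of every vertex, so they produce one large set on which almost all colorings are constant, with no need to clean up an approximate partition. Second, we solve the sparse program by assigning a unit vector to each set of colors. In \cite{LPS} this stage takes a computer calculation for $q\le8$ and a separate argument for $q\ge9$. Third, the exact structure in Theorem \ref{thm:sparse} comes from one greedy count, one comparison with a complete bipartite graph, and a short lemma on missing edges. No result from the literature is assumed.

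Several ingredients come from earlier work. The container lemma is Sapozhenko's \cite{Sap}, in the line begun by Kleitman and Winston \cite{KW}, and Galvin \cite{Galvin} applied it to each color class in order to count colorings of regular graphs. Representing sets by unit vectors is standard in the theory of vector colorings \cite{KMS,Lovasz}. From \cite{LPS} we take the quadratic program, the bound on the number of non-isolated vertices, the use of the fact that $L/\lambda$ is not an integer, and the idea of counting complete bipartite graphs among the missing edges. Our arguments specific to $q=3$ also adapt a mass shift, a local move and several comparison graphs from that paper.

The program has since been studied by Norine \cite{Norine}, Ma and Naves \cite{MN}, and Fuentes \cite{Fuentes}, all starting from the reduction in \cite{LPS}. The closest of these works is \cite{MN}, which proves a structure theorem for solutions at every density and deduces an approximate version of Theorem \ref{thm:three}. We know of no earlier proof of the exact theorems other than the original one.

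\medskip

Section \ref{sec:prelim} sets up notation and proves the container lemma. Section \ref{sec:reduction} carries out the reduction, and Section \ref{sec:solve} solves the program. Theorems \ref{thm:sparse} and \ref{thm:three} are proved in Sections \ref{sec:sparse} and \ref{sec:three}, and we end with some remarks.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$, and use $N(\cdot)$, $\Delta(\cdot)$ and $e(\cdot)$ for neighborhood, maximum degree and number of edges. Since $\lambda<1/(q-1)$ and $L>1$, we have
\begin{equation}\label{eq:ratio}
L/\lambda>(q-1)L>2.
\end{equation}
For $q=3$ we also have $L/\lambda<3$, because $(3/2)^3>3$.

From now on $G$ runs through a sequence of extremal graphs with $m\to\infty$, lying either in the \emph{sparse range} $m\le\kappa_qn^2$, or in the \emph{dense range} $q=3$, $\kappa_3n^2\le m\le n^2/4$. It is enough to prove the theorems along some subsequence of each such sequence, so we pass to subsequences freely and always assume that $m$ is large. Asymptotic notation refers to this sequence, and ``almost all'' means a $1-o(1)$ fraction.

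Deleting edges never destroys a coloring, which gives our basic means of comparison.

\begin{fact}\label{fact:compare}
Let $x,y$ be positive integers with $xy\ge m$ and $x+y\le n$. Then $G$ has at least as many colorings as $K_{x,y}$ with $n-x-y$ isolated vertices added. The latter graph has
\[
Q(x,y):=q\,(q-1)^y\,q^{n-x-y}=q^{n+1}e^{-xL-y\lambda}
\]
colorings that are constant on the side of size $x$. For $q=3$ it has $(3\cdot2^x+3\cdot2^y-6)\,3^{n-x-y}$ colorings in total.
\end{fact}

Let $(a_0,b_0)$ minimize $xL+y\lambda$ over real $x,y\ge0$ with $xy\ge m$ and $x+y\le n$, and put $W_0=a_0L+b_0\lambda$. A minimizer has $xy=m$, and $xL+m\lambda/x$ is strictly convex in $x$. Hence the minimizer is unique, and
\[
(a_0,b_0)=
\begin{cases}
\big(\sqrt{m\lambda/L},\ \sqrt{mL/\lambda}\,\big)&\text{in the sparse range},\\[2pt]
\big(\frac{n-\sqrt{n^2-4m}}2,\ \frac{n+\sqrt{n^2-4m}}2\big)&\text{in the dense range}.
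\end{cases}
\]
In both cases $a_0b_0=m$ and $1\le b_0/a_0\le L/\lambda$, so $a_0$, $b_0$ and $W_0$ are $\Theta(\sqrt m)$. Also $q^ne^{-W_0}$ equals $q^ne^{-c\sqrt m}$ in the sparse range, and $2^{b_0}$ in the dense range.

Take $x=\lceil a_0\rceil$ and $y=\min\{\lceil b_0\rceil,n-x\}$. Then $xy\ge m$, because $a_0\le n/2$ implies $x(n-x)\ge\lfloor a_0(n-a_0)\rfloor\ge m$. So Fact \ref{fact:compare} gives
\begin{equation}\label{eq:lower}
P_G(q)\ \ge\ q^ne^{-W_0-O(1)}.
\end{equation}

Our only other tool is the following form of Sapozhenko's lemma.

\begin{lemma}\label{lem:containers}
Let $D>0$, and consider a graph with $k$ non-isolated vertices. There is a family of at most $(k+1)^{k/D}$ vertex sets, each inducing a subgraph of maximum degree at most $D$, such that every independent set lies in one of them.
\end{lemma}

\begin{proof}
Given an independent set $I$, choose $T\subseteq I$ to maximize $|N(T)|-D|T|$. Then $T$ contains no isolated vertex, and comparison with the empty set gives $|T|\le k/D$. Let $C$ consist of the vertices outside $N(T)$ that have at most $D$ neighbors outside $N(T)$. This set depends only on $T$, and it induces a subgraph of maximum degree at most $D$. It contains $I$, because $I$ avoids $N(T)$ and adding a vertex of $I$ to $T$ cannot increase $|N(T)|-D|T|$.
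\end{proof}

\section{Reduction to a quadratic program}\label{sec:reduction}

In the program below, $\alpha_X$ should be thought of as the number of vertices whose set of permitted colors is $X$.

\medskip
\noindent\textbf{Optimization Problem.} For a nonnegative vector $\alpha$ indexed by the nonempty proper subsets $X$ of $[q]$, define
\[
W(\alpha)=\sum_X\alpha_X\log\frac q{|X|},\qquad
E(\alpha)=\sum_{\{X,Y\}:\,X\cap Y=\emptyset}\alpha_X\alpha_Y .
\]
Minimize $W(\alpha)$ subject to $E(\alpha)\ge m$ and $\sum_X\alpha_X\le n$.
\medskip

We prove the next statement in Section \ref{sec:solve}.

\begin{proposition}\label{prop:opt}
For real $m,n>0$ in either range, the minimum is $W_0$. It is attained only when $\alpha_{\{i\}}=a_0$ and $\alpha_{[q]\setminus\{i\}}=b_0$ for some color $i$, and all other coordinates vanish. In the sparse range this remains true without the constraint $\sum_X\alpha_X\le n$.
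\end{proposition}

\subsection{Outline of the asymptotic argument}

Call an independent set $A$ of $G$ a \emph{core} if $|A|=a_0+o(\sqrt m)$ and $\Delta(G-A)=o(\sqrt m)$. The goal of this section is the following stability theorem.

\begin{theorem}\label{thm:core}
We have $P_G(q)=q^ne^{-W_0+o(\sqrt m)}$. Moreover, along a subsequence, one of the following holds.
\begin{description}
\item[(i)] There is a core on which almost all colorings are constant.
\item[(ii)] We are in the dense range with $a_0=n/2-o(n)$, and there are cores $A,A'$ with $|A\cap A'|=o(n)$ such that almost every coloring is constant on at least one of them.
\end{description}
\end{theorem}

Let $k$ be the number of non-isolated vertices of $G$. These vertices span a forest with at least $k/2$ edges, so $P_G(q)\le q^n(1-1/q)^{k/2}$. By \eqref{eq:lower}, it follows that $k=O(\sqrt m)$.

Apply Lemma \ref{lem:containers} with $D=m^{1/4}$. For each coloring $\sigma$, choose members $C_1,\dots,C_q$ of the family containing its color classes, and give each vertex $v$ the \emph{list} $\{i:v\in C_i\}$. This list contains $\sigma(v)$. Only $e^{O(m^{1/4}\log m)}$ list assignments arise, and each has the following property:
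\begin{equation}\label{eq:lists}
\text{every vertex has at most $qD$ neighbors whose lists meet its own.}
\end{equation}
Let $\alpha^\sigma_X$ be the number of vertices with list $X$, and call $\sigma$ \emph{typical} if $W(\alpha^\sigma)\le W_0+m^{1/3}$. The theorem follows from three claims, in which all error terms are uniform over typical colorings.

\begin{description}
\item[Claim 1.] Almost all colorings are typical.
\item[Claim 2.] If $\sigma$ is typical, then $W(\alpha^\sigma)=W_0+o(\sqrt m)$, and $\sigma$ is constant on some core $A_\sigma$. There is also a set $B_\sigma$ of $b_0+o(\sqrt m)$ other vertices such that all but $o(m)$ pairs in $A_\sigma\times B_\sigma$ are edges.
\item[Claim 3.] For each typical $\tau$ there is a core $A$ and a set $A^*\subseteq A\subseteq A_\tau$ of size $a_0+o(\sqrt m)$ such that, for every typical $\sigma$, either $A\subseteq A_\sigma$ or $A^*\cap A_\sigma=\emptyset$. The second option is possible only if $b_0=a_0+o(\sqrt m)$.
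\end{description}

\subsection{Proof of Theorem \ref{thm:core}}

\begin{proof}[Proof of Claim 1]
The number of colorings that receive the same lists as $\sigma$ is at most the product of the list sizes, which is $q^ne^{-W(\alpha^\sigma)}$. So at most $q^n\exp(-W_0-m^{1/3}+O(m^{1/4}\log m))$ colorings are not typical. This is $o(P_G(q))$ by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Claim 2]
By \eqref{eq:lists}, at most $kqD=o(m)$ edges join vertices with intersecting lists, so $E(\alpha^\sigma)\ge m-o(m)$. The vectors $\alpha^\sigma/\sqrt m$ are bounded, since $W(\alpha^\sigma)=O(\sqrt m)$. Consider any limit point of them as $m\to\infty$. In the sparse range it solves the program for $m=1$ without the second constraint. In the dense range it solves the program with $(m,n)$ replaced by a limit point of $(1,n/\sqrt m)$.

Proposition \ref{prop:opt} therefore shows that $W(\alpha^\sigma)=W_0+o(\sqrt m)$, and that the following holds for some color $i$. The set $A_\sigma$ of vertices with list $\{i\}$ has size $a_0+o(\sqrt m)$, and the set $B_\sigma$ of vertices with list $[q]\setminus\{i\}$ has size $b_0+o(\sqrt m)$. All remaining vertices have list $[q]$, apart from $o(\sqrt m)$ exceptional ones.

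The coloring $\sigma$ is constant on $A_\sigma$, so this set is independent. The list of any vertex outside $A_\sigma$ meets $[q]\setminus\{i\}$, and hence meets the list of every non-exceptional vertex outside $A_\sigma$. By \eqref{eq:lists}, $\Delta(G-A_\sigma)=o(\sqrt m)$, so $A_\sigma$ is a core. Finally, an edge that does not join $A_\sigma$ to $B_\sigma$ either has intersecting lists or has an exceptional end. There are $o(m)$ such edges, and $|A_\sigma||B_\sigma|=m+o(m)$.
\end{proof}

\begin{proof}[Proof of Claim 3]
Let $A^*$ consist of the vertices of $A_\tau$ that are adjacent to at least two thirds of $B_\tau$. By Claim 2, $|A^*|=a_0+o(\sqrt m)$, and some vertex of $A^*$ has degree at least $b_0-o(\sqrt m)$.

Let $\sigma$ be typical. If $u\in A^*\cap A_\sigma$ and $v\in A^*\setminus A_\sigma$, then $u$ and $v$ have at least $|B_\tau|/3$ common neighbors. These lie outside the independent set $A_\sigma$, contradicting $\Delta(G-A_\sigma)=o(\sqrt m)$. So $A_\sigma$ either contains $A^*$ or avoids it. In the second case every vertex of $A^*$ has degree at most $|A_\sigma|+o(\sqrt m)$, which forces $b_0=a_0+o(\sqrt m)$.

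Let $A$ be the intersection of all the sets $A_\sigma$ that contain $A^*$, so that $A^*\subseteq A\subseteq A_\tau$. A vertex $v\notin A$ lies outside one such $A_\sigma$. It has $o(\sqrt m)$ neighbors outside $A_\sigma$, and $|A_\sigma\setminus A|=o(\sqrt m)$. Thus $A$ is a core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By Claim 2 and the count in the proof of Claim 1, there are at most $q^ne^{-W_0+o(\sqrt m)}$ typical colorings. With Claim 1 and \eqref{eq:lower}, this gives the estimate for $P_G(q)$.

Fix a typical $\tau$ and apply Claim 3. If every $A_\sigma$ contains $A$, then (i) holds. Otherwise some $A_{\tau'}$ avoids $A^*$, and $b_0=a_0+o(\sqrt m)$. By \eqref{eq:ratio} we are then in the dense range, and $a_0=n/2-o(n)$. Applying Claim 3 to $\tau'$ gives a second core $A'$ and a set $A'^*\subseteq A'$ disjoint from $A^*$. It follows that $|A\cap A'|=o(n)$. Since $A^*\cup A'^*$ misses only $o(n)$ vertices, every $A_\sigma$ meets it, and therefore contains $A$ or $A'$. This is (ii).
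\end{proof}

\section{Solving the quadratic program}\label{sec:solve}

The vectors described in Proposition \ref{prop:opt} are feasible and have $W(\alpha)=W_0$. We show that every other feasible vector has $W(\alpha)>W_0$.

\subsection{Sparse range}

For a nonempty proper subset $X\subset[q]$ of density $x=|X|/q$, define
\[
w_X=\log\frac1x,\qquad
v_X=\frac{\mathbf 1_X-x\mathbf 1_{[q]}}{\sqrt{qx(1-x)}}\in\mathbb R^q .
\]
The $v_X$ are distinct unit vectors. Hence
\[
K(X,Y):=w_Xw_Y\big(1-\langle v_X,v_Y\rangle\big)
\]
vanishes when $X=Y$, and is positive otherwise.

\begin{lemma}\label{lem:kernel}
If $X$ and $Y$ are disjoint, then $K(X,Y)\ge2L\lambda$. Equality requires that one of them is a singleton and the other is its complement.
\end{lemma}

\begin{proof}
The function $h(y)=\frac{\log(1/y)}{1-y}=\sum_{j\ge0}\frac{(1-y)^j}{j+1}$ is strictly decreasing on $(0,1)$. So $f(x)=\log\frac1x\cdot\log\frac1{1-x}$, whose derivative is $h(x)-h(1-x)$, is strictly increasing on $(0,1/2]$.

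Let the densities of $X$ and $Y$ be $x\le y$. Then $y\le1-x$, so $y(1-y)\ge x(1-x)$, and
\[
1-\langle v_X,v_Y\rangle=1+\sqrt{\frac{xy}{(1-x)(1-y)}}\ \ge\ 1+\frac x{1-y}\ \ge\ \frac{2x}{1-y}.
\]
Therefore
\[
K(X,Y)\ \ge\ 2x\log\tfrac1x\cdot h(y)\ \ge\ 2x\log\tfrac1x\cdot h(1-x)\ =\ 2f(x)\ \ge\ 2f(1/q)\ =\ 2L\lambda .
\]
Equality forces $y=1-x$ and $x=1/q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt} in the sparse range]
Summing over ordered pairs $(X,Y)$, we obtain
\begin{equation}\label{eq:sos}
W(\alpha)^2=\Big\|\sum_X\alpha_Xw_Xv_X\Big\|^2+\sum_{X,Y}\alpha_X\alpha_YK(X,Y)\ \ge\ 4L\lambda\,E(\alpha)\ \ge\ 4L\lambda m=W_0^2 .
\end{equation}
If equality holds, then any two distinct sets in the support of $\alpha$ are disjoint, and by Lemma \ref{lem:kernel} they are a singleton and its complement. So the support consists of some $X=\{i\}$ and $Y=[q]\setminus\{i\}$. As $v_Y=-v_X$, the vanishing of the norm gives $\alpha_XL=\alpha_Y\lambda$. Together with $\alpha_X\alpha_Y=m$, this gives $(\alpha_X,\alpha_Y)=(a_0,b_0)$.
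\end{proof}

\subsection{Dense range for 3 colors}

\begin{proof}[Proof of Proposition \ref{prop:opt} in the dense range]
Let $\alpha$ be feasible, and assume that $x=\alpha_{\{1\}}$ is the largest of its singleton coordinates. Put $u=\alpha_{\{2\}}+\alpha_{\{3\}}\le2x$, let $y$ be the sum of the coordinates indexed by 2-sets, and let $z=n-x-u-y\ge0$. If $u=0$, then $E(\alpha)=x\,\alpha_{\{2,3\}}$, and the result follows from the definition and uniqueness of $(a_0,b_0)$. So suppose that $u>0$. We have
\begin{equation}\label{eq:three}
m\le x(y+u)+u^2/4,\qquad W(\alpha)\ge(x+u)L+y\lambda .
\end{equation}

Replace $(u,y,z)$ by $(u-t,\,y+2t,\,z-t)$, where $t=\min\{u,z\}$. The right side of the first inequality grows by at least $t(x-u/2)\ge0$, and that of the second falls by $t\log\frac43$. Thus \eqref{eq:three} still holds. If now $u=0$, then $t>0$, and $W(\alpha)>xL+y\lambda\ge W_0$.

Otherwise $u>0$ and $z=0$, so $W(\alpha)\ge nL-y\log2$. It suffices to find $b>y$ with $b(n-b)\ge m$, since then $W_0\le nL-b\log2<W(\alpha)$. If $y<n/2$, take $b=n/2$. If $y\ge n/2$, then $y\ge x$, and $b=y+u/2$ satisfies
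\[
b(n-b)=(y+u/2)(x+u/2)\ge x(y+u)+u^2/4\ge m.\qedhere
\]
\end{proof}

\section{Exact structure in the sparse range}\label{sec:sparse}

We first find the best way to delete a few edges from a complete bipartite graph.

\begin{lemma}\label{lem:star}
Let $0\le r<a\le b$. If $q\ge4$, assume also that $b\ge(q-1)La$ and that $a$ is large in terms of $q$. Among the graphs obtained from $K_{a,b}$ by deleting $r$ edges, any with the most $q$-colorings is semi-complete, and is correctly oriented if $q\ge4$.
\end{lemma}

\begin{proof}
Let the sides be $A$ and $B$, of sizes $a$ and $b$. Let $M$ be the set of deleted edges, and put $\theta=1/(q-2)$. We sort the colorings by the number of colors used on $A$.

\emph{One color.} Every vertex of $B$ has a neighbor in $A$, so there are $q(q-1)^b$ such colorings, whatever $M$ is.

\emph{Two colors.} For $S\subseteq A$, let $\nu(S)$ count the vertices of $B$ with no neighbor in $S$. A coloring of $A$ with classes $S$ and $A\setminus S$ has $(q-2)^b(1+\theta)^{\nu(S)+\nu(A\setminus S)}$ extensions to $B$. Since $r<a$, at most one of $\nu(S)$ and $\nu(A\setminus S)$ is nonzero. Summing over the $2^{a-1}-1$ partitions of $A$ into two classes, and using $\nu(A)=0$, we count
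\[
q(q-1)(q-2)^b\big(2^{a-1}-1+\mu\big)
\]
colorings, where
\[
\mu=\sum_{\emptyset\ne S\subseteq A}\big((1+\theta)^{\nu(S)}-1\big)
=\sum_{\substack{S\times T\subseteq M\\ S,T\ne\emptyset}}\theta^{|T|}.
\]
Each nonempty subset of $M$ contributes at most $\theta$ to the last sum. If $M$ is a star centered in $B$, then each contributes exactly $\theta$, and $\mu=(2^r-1)\theta$. If $M$ is not a star centered in $B$, then two of its edges have different ends in $B$, and this pair contributes at most $\theta^2$. If $M$ is not a star at all, then two of its edges are disjoint, and this pair contributes $0$. So a graph violating the conclusion has at least $\eta(q-2)^b$ fewer colorings of this type than the correctly oriented one, where $\eta>0$ depends only on $q$.

\emph{At least three colors.} A vertex of $B$ incident to $j$ deleted edges has at most $q-3+j$ available colors. For $q=3$ there are no such colorings, as some vertex has $j=0$. For $q\ge4$ we have $q-3+j\le(q-2)(1-\theta)^{1-j}$, so their number is at most
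\[
q^a(q-2)^b(1-\theta)^{b-r}\ \le\ (q-2)^be^{aL-\theta(b-a)}\ \le\ (q-2)^be^{-\theta(L-1)a}.
\]
This is less than $\eta(q-2)^b$ when $a$ is large.
\end{proof}

\subsection{Counting around the core}\label{sec:count}

The estimates in this subsection hold in both ranges. Suppose that $A$ is a core on which almost all colorings are constant. Put
\[
B=N(A),\qquad Z=V(G)\setminus(A\cup B),\qquad H=G-A,
\]
and write $a=|A|$, $b=|B|$ and $\Delta=\Delta(H)=o(\sqrt m)$. Color the vertices of $H$ independently and uniformly at random, from $[q-1]$ on $B$ and from $[q]$ on $Z$. Let $\pi$ be the probability that the result is a proper coloring of $H$. Exactly $\pi\,Q(a,b)$ colorings of $G$ are constant on $A$, so
\begin{equation}\label{eq:pi}
P_G(q)=(1+o(1))\,\pi\,Q(a,b).
\end{equation}

Order the vertices of $H$ with those of $B$ first. Let $S$ be the set of vertices that have an earlier neighbor in $H$, and let $s=|S|$. Every edge of $H$ meets $S$. Also, given the earlier colors, a vertex of $S$ repeats the color of an earlier neighbor with probability at least $1/q$. Therefore
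\begin{equation}\label{eq:greedy}
e(H)\le s\Delta,\qquad \pi\le(1-1/q)^s,\qquad P_G(q)\le(1+o(1))\,Q(a,b+s).
\end{equation}
Comparing the last bound with \eqref{eq:lower} gives $b+s\le b_0+o(\sqrt m)$. Then $ab\ge m-s\Delta=m-o(m)$, and hence
\begin{equation}\label{eq:sizes}
a=a_0+o(\sqrt m),\qquad b=b_0+o(\sqrt m),\qquad s=o(\sqrt m).
\end{equation}

\subsection{Proof of Theorem \ref{thm:sparse}}

Theorem \ref{thm:core} gives the number of colorings. In the sparse range its outcome (i) holds, so we may use the notation above. Write $L/\lambda=t+\delta$, where $t$ is an integer and $0\le\delta<1$. If $\delta=0$, then $(q-1)^t=q^{t-1}$, which is impossible because $q-1\ge2$ is coprime to $q$. So $\delta>0$.

Put $b'=b+s$, and compare $G$ with $K_{a+1,\,b'-t-1}$. This graph has $(1+o(1))\sqrt{m/\kappa_q}$ vertices, which is at most $n$ because $\kappa<\kappa_q$. Moreover,
\[
Q(a+1,\,b'-t-1)=e^{(1-\delta)\lambda}\,Q(a,b')>P_G(q)
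\]
by \eqref{eq:greedy}. By Fact \ref{fact:compare}, it must have fewer than $m$ edges. Since $b'=(t+\delta+o(1))a$ and $\Delta=o(a)$, this gives
\[
m>(a+1)(b'-t-1)=a(b'-1)+(\delta+o(1))a>a(b'-1)+\Delta .
\]
On the other hand $m\le ab-r+s\Delta$, where $r$ is the number of non-adjacent pairs in $A\times B$. Combining the two bounds,
\[
0\le r<(1-s)(a-\Delta).
\]
Thus $s=0$ and $r<a$. In other words, $G$ is $K_{a,b}$ with fewer than $a$ edges deleted, together with isolated vertices. By \eqref{eq:ratio} and \eqref{eq:sizes}, Lemma \ref{lem:star} applies, and completes the proof. \qed

\section{Exact structure for 3 colors}\label{sec:three}

Now let $q=3$, with $m$ in either range. Theorem \ref{thm:core} gives the number of colorings, so only the structure remains. Say that $K_{x,y}$ \emph{beats} $G$ if $xy\ge m$, $x+y\le n$, and it has more colorings than $G$ once isolated vertices are added to make $n$ vertices. By Fact \ref{fact:compare}, this never happens. We prove four claims, the last two of which concern outcome (i) of Theorem \ref{thm:core} and use the notation of Section \ref{sec:count}.

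\begin{description}
\item[Claim 1.] Suppose that $G$ consists of a spanning subgraph of $K_{a,b}$ and $z$ isolated vertices, where $a,b\to\infty$ and $P_G(3)\le(3+o(1))(2^a+2^b)3^z$. Then this subgraph is semi-complete.
\item[Claim 2.] In outcome (ii), the hypothesis of Claim 1 holds with $a,b=n/2+o(n)$.
\item[Claim 3.] In outcome (i), $H$ has at most one edge.
\item[Claim 4.] If $H$ has exactly one edge, then $G$ is $K_{a,b}$ with a pendant edge added.
\end{description}

If $H$ has no edges, then Claim 1 applies by \eqref{eq:pi}. The part sizes are given by \eqref{eq:sizes} or by Claim 2. So these claims imply Theorem \ref{thm:three}.

\begin{proof}[Proof of Claim 1]
We may assume that $a\le b$. If at least $a$ edges are missing, then $K_{a,b-1}$ beats $G$, as it gives $(3-o(1))(2^a+2^{b-1})3^{z+1}$ colorings. So fewer are missing, and Lemma \ref{lem:star} applies.
\end{proof}

\begin{proof}[Proof of Claim 2]
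Let $R$ be the set of vertices of degree less than $n/10$, and let $z=|R|$. The independent sets $A$ and $A'$ have size $n/2+o(n)$ and cover all but $o(n)$ vertices. Since $m=n^2/4-o(n^2)$, almost all pairs in $A\times A'$ are edges, and so $z=o(n)$. A vertex in both cores has degree $o(n)$ by independence. A vertex in neither has $o(n)$ neighbors outside $A\cap A'$, so it also has degree $o(n)$.

Thus $R$, $A\setminus R$ and $A'\setminus R$ partition $V(G)$. Let $a\le b$ be the sizes of the last two sets, both $n/2+o(n)$. Each vertex in one of these two sets has a neighbor in the other, and almost every coloring is constant on one of them. Hence
\[
P_G(3)\le(3+o(1))(2^a+2^b)3^z,\qquad m\le ab+zn/10 .
\]
If $z\ge1$, then $K_{a-2z,\,b+3z}$ beats $G$, since it has $ab+z(n/2-o(n))$ edges and at least $3\cdot2^b8^z$ colorings. So $z=0$.
\end{proof}

\begin{proof}[Proof of Claim 3]
\textbf{Case 1: $Z\ne\emptyset$.} Fix $v\in Z$, and suppose that some $u\in B$ has a neighbor in $B$. Delete the edges of $H$ incident to $u$ or $v$, of which there are at most $2\Delta<a$, and join $v$ to the same number of vertices of $A$. A coloring of $G-u-v$ that is constant on $A$ has $2\cdot2$ extensions in the new graph, and at most $1\cdot3$ in $G$. Almost all colorings of $G$ arise in this way, so this contradicts extremality. Hence $B$ is independent, and $S\subseteq Z$.

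If $s\ge2$, then $s\Delta\le(s-1)a$, so $K_{a,\,b+s-1}$ beats $G$ by \eqref{eq:greedy}. If $s=1$, then the edges of $H$ form a star centered in $Z$. Suppose that it has at least two leaves. Two given leaves receive the same random color with probability at most $1/2$, so $\pi\le\frac12\cdot\frac23+\frac12\cdot\frac13=\frac12$. As $Q(a,b+1)=\frac23Q(a,b)$, the graph $K_{a,b+1}$ then beats $G$.

\smallskip
\textbf{Case 2: $Z=\emptyset$.} Let $H$ have $b-t$ components. Then $e(H)\le\binom{t+1}2$, and $H$ has at most $2^{b-t}$ proper 2-colorings, so $P_G(3)\le(3+o(1))2^{b-t}$. Comparison with $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ gives $P_G(3)\ge6\cdot2^{n/2}-6$. Therefore $b-t>n/2$, that is,
\begin{equation}\label{eq:gap}
b-a\ge2t+1 .
\end{equation}
If $t\ge2$, then
\[
(a+t-1)(b-t+1)\ \ge\ ab+(t-1)(t+2)\ \ge\ ab+\binom{t+1}2\ \ge\ m,
\]
and $K_{a+t-1,\,b-t+1}$ beats $G$, having at least $6\cdot2^{b-t}$ colorings. So $t\le1$, and $H$ has at most one edge.
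\end{proof}

\begin{proof}[Proof of Claim 4]
Here $\pi\le2/3$. Since $K_{a,b}$ does not beat $G$, we have $m=ab+1$, and all edges between $A$ and $B$ are present.

If $Z=\emptyset$, then the edge of $H$ forces two colors on $B$, so $P_G(3)=3\cdot2^{b-1}$ exactly. By \eqref{eq:gap} with $t=1$, the graph $K_{a+1,\,b-1}$ has at least $m$ edges, and it beats $G$ by the exact count in Fact \ref{fact:compare}.

If $|Z|\ge2$, consider $K_{a-1,\,b+3}$. It has $ab+3a-b-3\ge m$ edges, because $b/a\le L/\lambda+o(1)$ and $L/\lambda<3$. Since $Q(a-1,b+3)=\frac89Q(a,b)$, it beats $G$.

Hence $|Z|=1$. We showed in Case 1 above that $B$ is then independent, so the edge of $H$ joins the vertex of $Z$ to $B$, and is pendant.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Inequality \eqref{eq:sos} holds at every density, but it ignores the number of vertices and is therefore sharp only for $m\le\kappa_qn^2$. It would be interesting to find a similar certificate that takes the vertex constraint into account. The containers of Section \ref{sec:reduction} are available at any density, so such a certificate could be used in the same way.

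\item The paper \cite{LPS} also shows, by an argument independent of its two main theorems, that the Tur\'an graph $T_{q-1}(n)$ is extremal for large $n$. We have not reconsidered that result here.
\end{itemize}

\end{document}
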